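\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\SL}{SL}

\title[A simple winning strategy for bounded geodesics]{A simple winning
strategy for bounded geodesics in moduli spaces of quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chaika, Cheung and Masur that the
bounded directions of any holomorphic quadratic differential form an absolute
winning set. Alice wins by blocking those saddle connections that are shorter,
at the current scale, than everything crossing them. The same rule, applied to
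simple closed curves, gives strong winning in a stratum.
\end{abstract}

\maketitle

\section{Introduction}

Schmidt \cite{Sch} devised his game to show that the badly approximable
numbers, although of measure zero, form a large set in a sense that survives
countable intersections. These numbers are the endpoints of bounded geodesic
rays on the modular surface, and Dani \cite{Da} applied the game to bounded
orbits on other homogeneous spaces. McMullen \cite{McM} later defined the more
restrictive classes of strong winning and absolute winning sets.

In higher genus, Kleinbock and Weiss \cite{KW} used the nondivergence estimates
of Minsky and Weiss \cite{MW} to prove that the bounded directions of a
quadratic differential have Hausdorff dimension one. Chaika, Cheung and Masur
strengthened this as follows. It is the main theorem of \cite{CCM}, and our
purpose is to give it a simpler proof.

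\begin{thm}[{\cite[Theorem 1.5]{CCM}}]\label{main}
For every holomorphic quadratic differential $q\ne0$ on a closed Riemann
surface of genus $g>1$, the angles $\theta\in S^1$ for which the Teichm\"uller
geodesic ray of $e^{i\theta}q$ remains in a compact subset of its stratum form
an absolute winning set.
\end{thm}

Write $|\gamma|$ and $\theta_\gamma$ for the length and direction of a saddle
connection $\gamma$ of $q$, and $d$ for the distance between directions. By
Proposition~\ref{prop:equiv}, the theorem has the following Diophantine form.

\begin{thm}[{\cite[Theorem 1.6]{CCM}}]\label{thm:equiv}
The bounded directions of $q$ are exactly the $\psi$ with
$\inf_\gamma|\gamma|^2d(\theta_\gamma,\psi)>0$, and they form an absolute
winning set.
\end{thm}

The proof in \cite{CCM} blocks shrinkable complexes of saddle connections. Each
level of complexity has its own constant, and an induction along the game shows
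that two distinct threats of one level would combine into a threat of the next
level that was blocked earlier. The strategy below involves only individual
saddle connections, and it has no levels or thresholds. Its analysis is one
chain of inequalities (Lemma~\ref{lem:persist}). The one geometric argument
(Proposition~\ref{prop:gap}) concerns a single flat surface and is applied
after the game is over. We use neither quantitative nondivergence nor criteria
for absolute winning such as those of \cite{BHNS}.

The method also gives strong winning in a stratum, the other core result of
\cite{CCM}.

\begin{thm}[{cf.\ \cite[Theorem 1.2]{CCM}}]\label{thm:stratum}
Let $U$ be a relatively compact open subset of a smooth chart of a stratum of
unit area quadratic differentials, with the Euclidean metric of the chart. For
some $\alpha>0$, the $q\in U$ whose geodesic ray remains in a compact subset of
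the stratum form an $\alpha$-strong winning set in $U$.
\end{thm}

The results of \cite{CCM} on measured foliations, on a fixed Riemann surface
and on interval exchanges are deduced there from the stratum theorem, and we do
not revisit those deductions. The proof of Theorem~\ref{main} ends in
Section~\ref{S:proof} and does not depend on Section~\ref{S:stratum}.

\subsection{Acknowledgment of earlier ideas}
Short saddle connections that are crossed only by much longer ones, and the use
of a gap in lengths to find them, go back to Kerckhoff, Masur and Smillie
\cite{KMS}; see also \cite{Ma,MW}. Propositions~\ref{prop:gap} and
\ref{prop:curvegap} are versions of their principle. We prove the first with
the greedy triangulation familiar from computational geometry, and the second
with a standard filling argument. Lemma~\ref{lem:block} is the simultaneous
blocking device of \cite{CCM}, credited there to Weiss.
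Proposition~\ref{prop:equiv} and the idea of moving along rotation orbits in
the stratum also appear in \cite{CCM}. What we believe to be new is the
strategy, together with Lemma~\ref{lem:persist}.

\section{Winning sets and blocking}

\subsection{The games}
Fix $0<\beta<1/3$. In the \emph{absolute game} on a circle, Bob begins with a
closed interval $B_1$. Given $B_i$, Alice deletes an interval $A_i$ with
$|A_i|\le\beta|B_i|$, and Bob picks a closed interval
$B_{i+1}\subset B_i\setminus A_i$ with $|B_{i+1}|\ge\beta|B_i|$. A set $E$ is
\emph{absolute winning} if, for each such $\beta$, Alice can force
$\bigcap B_i$ to meet $E$.

In the \emph{strong game} on an open subset of Euclidean space, Bob and Alice
alternately pick closed balls $B_1\supset A_1\supset B_2\supset\cdots$ whose
diameters satisfy $|A_i|\ge\alpha|B_i|$ and $|B_{i+1}|\ge\beta|A_i|$. A set $E$
is \emph{$\alpha$-strong winning} if, for each $0<\beta<1$, Alice can force
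$\bigcap B_i$ to meet $E$.

\subsection{Simultaneous blocking}

\begin{lemma}\label{lem:block}
Let $I$ be Bob's current interval in the absolute game, let $Z$ be a set of at
most $M$ points, and put $\delta=\beta^{M+1}/2$. Alice can ensure that Bob's
interval $I'$ after $M+1$ further moves satisfies
\[
 2\delta|I|\le|I'|\le\tfrac12|I|
 \qquad\text{and}\qquad
 d(z,I')\ge\delta|I|\quad\text{for all }z\in Z.
\]
\end{lemma}

\begin{proof}
She deletes intervals of the largest permitted length, centered first at the
midpoint of $I$ and then at each point of $Z$ in turn. Each has length at least
$\beta^{M+1}|I|$. Any remaining moves are arbitrary.
\end{proof}

\subsection{Isolated elements}
Let $\cC$ be a set with a symmetric, irreflexive relation called
\emph{crossing}. The main example is the set of saddle connections of $q$.

\begin{definition}
Given $w:\cC\to(0,\infty)$, call $\gamma\in\cC$ \emph{isolated for $w$} if
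$w(\gamma)<w(\gamma')$ for every $\gamma'$ that crosses $\gamma$.
\end{definition}

Two elements isolated for $w$ cannot cross, since each would have smaller
weight than the other.

\begin{lemma}\label{lem:persist}
Let $w_0\ge w_1\ge\cdots$ be positive functions on $\cC$ with pointwise limit
$w_\infty$, and let $D\ge1$. Suppose that
\begin{equation}\label{eq:frozen}
 w_{k-1}(\gamma)\le Dw_\infty(\gamma)
 \quad\text{whenever $k\ge1$ and $\gamma$ is isolated for $w_k$.}
\end{equation}
If $\gamma$ is not isolated for $w_0$, then for every $n$ it is crossed by some
$\gamma'$ with $w_n(\gamma')\le Dw_n(\gamma)$.
\end{lemma}

\begin{proof}
This is clear if $\gamma$ is not isolated for $w_n$. Otherwise let $k$ be the
first index such that $\gamma$ is isolated for $w_k$, so that $1\le k\le n$.
Some $\gamma'$ crossing $\gamma$ has $w_{k-1}(\gamma')\le w_{k-1}(\gamma)$, and
then
\[
 w_n(\gamma')\le w_{k-1}(\gamma')\le w_{k-1}(\gamma)
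 \le Dw_\infty(\gamma)\le Dw_n(\gamma).\qedhere
\]
\end{proof}

\subsection{Sketch of the proof of Theorem~\ref{main}}
A flat surface may have arbitrarily many short saddle connections, so Alice
cannot block them all. She can block the isolated ones, because they do not
cross each other. Once blocked, a saddle connection grows under the geodesic
flow at the fastest possible rate, up to a constant factor. The competitor that
crossed it just before it became isolated can therefore never become much
longer than it. This is the meaning of Lemma~\ref{lem:persist}. But a surface
far out in the stratum always has a short saddle connection that is crossed
only by much longer ones. So the geodesic cannot go far out.

\section{Quadratic differentials, triangulations, and geodesic flow}

\subsection{Quadratic differentials}
See \cite{MT} for background. A holomorphic quadratic differential $q$ gives
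the closed surface $S$ a flat metric with cone points at its set of zeros
$\Sigma$. We normalize the area to be one. A \emph{saddle connection} is an
unoriented straight segment with endpoints in $\Sigma$ and no zero in its
interior. Two distinct saddle connections \emph{cross} if their interiors meet.
Only finitely many saddle connections lie below any given length, and $\sys(q)$
denotes the least length. Put
\[
 M=6g-6+3|\Sigma|.
\]
The proof of Theorem~\ref{main} uses two standard facts (see \cite{KMS,MT}).
\begin{itemize}
\item A subset of a stratum of unit area differentials is relatively compact if
and only if $\sys$ is bounded away from zero on it.
\item A maximal family of pairwise noncrossing saddle connections has $M$
members and cuts $S$ into $2M/3$ Euclidean triangles. In particular, no
noncrossing family has more than $M$ members.
\end{itemize}

\subsection{Bounded directions}
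We measure directions clockwise from the vertical, as points of $\R/\pi\Z$. The
direction $\psi$ is then vertical on the rotated surface
$r_\psi q=e^{2i\psi}q$. The substitution $\theta=2\psi$ only rescales the
circle, so we may play the game of Theorem~\ref{main} in the variable $\psi$.

Let $g_t=\operatorname{diag}(e^t,e^{-t})$. The direction $\psi$ is
\emph{bounded} if $\inf_{t\ge0}\sys(g_tr_\psi q)>0$. All the surfaces
$g_tr_\psi q$ have the same saddle connections, with the same crossings. If
$u=d(\theta_\gamma,\psi)\in[0,\pi/2]$, the squared length of $\gamma$ on
$g_tr_\psi q$ is
\begin{equation}\label{eq:length}
 |\gamma|^2\bigl(e^{2t}\sin^2u+e^{-2t}\cos^2u\bigr).
\end{equation}

\begin{prop}\label{prop:equiv}
The direction $\psi$ is bounded if and only if
$\inf_\gamma|\gamma|^2d(\theta_\gamma,\psi)>0$.
\end{prop}

\begin{proof}
If $u\le\pi/4$, the infimum of \eqref{eq:length} over $t\ge0$ is
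$|\gamma|^2\sin2u$. Otherwise it is $|\gamma|^2$. In both cases it lies between
$\frac12|\gamma|^2u$ and $2|\gamma|^2u$.
\end{proof}

\subsection{Surfaces with small systole}

\begin{prop}\label{prop:gap}
Let $K\ge M$, and let $q$ have area one and $\sys(q)\le(K+2)^{-M-1}$. Then $q$
has a saddle connection $e$ with $|e|\le K^{-2}$ such that every saddle
connection crossing $e$ is longer than $K|e|$.
\end{prop}

\begin{proof}
\textit{Step 1. Choice of $e$.}
Go through the saddle connections in order of length, keeping each one that
crosses none of those already kept. This gives a triangulation $T$ that
contains a shortest saddle connection, and
\begin{itemize}
\item[$(*)$] every saddle connection not in $T$ crosses an edge of $T$ that is
no longer than itself.
\end{itemize}
Put $\Lambda=K+2$. The $M$ intervals $(\Lambda^{-j-1},\Lambda^{-j}]$,
$1\le j\le M$, are disjoint, and the length of the shortest of the $M$ edges
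lies below all of them. So one of them, say $(r,\Lambda r]$, contains the
length of no edge. Call an edge \emph{short} if its length is at most $r$, and
\emph{long} if its length exceeds $\Lambda r$.

There is a short edge. There is also a long one, since otherwise the area would
be at most $Mr^2\le M\Lambda^{-4}<1$. As $S$ is connected, some triangle
$\Delta=abc$ of $T$ has sides of both kinds. By the triangle inequality exactly
one of its sides is short. Let $e=ab$ be that side. Then $|e|\le r\le K^{-2}$.

\smallskip
\textit{Step 2. A strip of triangles.}
Suppose that a saddle connection of length at most $Kr$ crosses $e$ at a point
$p$. Follow it from $p$ into $\Delta$ until it next meets a short edge or a
zero, at a point $p'$. Call this segment $\sigma$. It does not run within
$\Delta$ to $c$, for then $|bc|\le r+Kr$. So it leaves $\Delta$ across a long
side, which we may take to be $ac$.

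Take a separate copy of each successive triangle that $\sigma$ traverses, and
glue consecutive copies along the edge that $\sigma$ crosses between them. The
result is an abstract flat polygon $P$ with a natural map to $S$. It has at
least two triangles, all its vertices lie on its boundary, and all its interior
edges are long. The vertex $b$ belongs only to the first triangle $\Delta$.

The segment $\sigma$ cuts $P$ into two polygons. Let $R$ be the one containing
$b$. If $p'$ is a vertex of $P$, put $b'=p'$. Otherwise let $b'$ be the
endpoint in $R$ of the short side containing $p'$. Then $b'\ne b$, since $b'$
belongs to the last triangle. The path $b\to p\to p'\to b'$ lies in $R$ and has
length at most $r+Kr+r=\Lambda r$.

\smallskip
\textit{Step 3. A contradiction to $(*)$.}
Take a shortest path in $R$ from $b$ to $b'$. It can bend only at corners of
$R$ of angle greater than $\pi$. These are vertices of $P$, because the angles
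of $R$ at $p$ and $p'$ are less than $\pi$. So the path runs straight from $b$
until it first reaches another vertex of $P$. This initial segment maps to a
saddle connection $\tau$ with $|\tau|\le\Lambda r$.

The path does not start along $bp$, since it would then have to bend at $p$. It
does not start along $bc$, since $|bc|>\Lambda r$. So $\tau$ enters the
interior of $\Delta$, and is not an edge of $T$. Being straight and meeting no
vertex between its endpoints, it stays in the interior of $P$ between them.
Hence it crosses only long edges, all of which are longer than $\tau$. This
contradicts $(*)$.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Theorem~\ref{thm:equiv}}
\label{S:proof}

By Proposition~\ref{prop:equiv} it suffices to prove Theorem~\ref{main}. Fix
$q$ and $0<\beta<1/3$, and let $\delta=\beta^{M+1}/2$.

\smallskip
\textit{Step 1. The strategy.}
Alice deletes middle intervals until Bob's interval has length at most $1$.
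From then on she plays in rounds of $M+1$ moves. Let $I_n$ be Bob's interval at
the start of round $n\ge0$, and give each saddle connection of $q$ the weight
\[
 w_n(\gamma)=|\gamma|\,\bigl(d(\theta_\gamma,I_n)+|I_n|\bigr).
\]
The saddle connections isolated for $w_n$ do not cross each other, so there are
at most $M$ of them. \emph{In round $n$, Alice blocks their directions, using
Lemma~\ref{lem:block}.}

Since $2\delta|I_n|\le|I_{n+1}|\le|I_n|/2$, the intervals shrink to a point
$\psi$. We must show that $\psi$ is bounded. By construction,
\begin{equation}\label{eq:blocked}
 d(\theta_\gamma,\psi)\ge\delta|I_n|
 \quad\text{whenever $\gamma$ is isolated for $w_n$.}
\end{equation}

\smallskip
\textit{Step 2. Lemma~\ref{lem:persist} applies with $D=\delta^{-2}$.}
Every point of $I_n$ is within $|I_n|-|I_{n+1}|$ of $I_{n+1}$, so
$w_{n+1}\le w_n$. The limit is
$w_\infty(\gamma)=|\gamma|\,d(\theta_\gamma,\psi)$. If $k\ge1$ and $\gamma$ is
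isolated for $w_k$, then \eqref{eq:blocked} gives
\[
 w_{k-1}(\gamma)
 \le|\gamma|\Bigl(d(\theta_\gamma,\psi)+\frac{|I_k|}{2\delta}\Bigr)
 \le\Bigl(1+\frac1{2\delta^2}\Bigr)w_\infty(\gamma)
 \le Dw_\infty(\gamma).
\]

\smallskip
\textit{Step 3. Weights are rescaled lengths.}
Put $\rho_n=|I_n|\le1$, define $t_n\ge0$ by $e^{-2t_n}=\rho_n$, and let
$\ell_n$ denote length on $g_{t_n}r_\psi q$. Given $\gamma$, put
$u=d(\theta_\gamma,\psi)$ and $m=|\gamma|\max(u,\rho_n)$. Then
$m\le w_n(\gamma)\le2m$. By \eqref{eq:length},
\[
 \rho_n\ell_n(\gamma)^2=|\gamma|^2(\sin^2u+\rho_n^2\cos^2u).
\]
The expression in parentheses lies between $\max(u^2/4,\rho_n^2)$ and
$u^2+\rho_n^2$, so the right side lies between $m^2/4$ and $2m^2$. Hence
\begin{equation}\label{eq:compare}
 \tfrac14w_n(\gamma)\le\sqrt{\rho_n}\,\ell_n(\gamma)\le2w_n(\gamma).
\end{equation}

\smallskip
\textit{Step 4. Conclusion.}
The finitely many saddle connections isolated for $w_0$ have $w_\infty>0$, by
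\eqref{eq:blocked}. Choose $K\ge\max(M,8D)$ so large that they all have
$w_\infty>4K^{-2}$.

Let $n\ge0$ and let $e$ be any saddle connection. If $e$ is isolated for $w_0$,
then $\ell_n(e)>K^{-2}$ by \eqref{eq:compare}. If it is not, then by
Lemma~\ref{lem:persist} and \eqref{eq:compare} it is crossed by some $\gamma'$
with
\[
 \ell_n(\gamma')\le8D\,\ell_n(e)\le K\ell_n(e).
\]
So no saddle connection of $g_{t_n}r_\psi q$ satisfies the conclusion of
Proposition~\ref{prop:gap}. It follows that
\[
 \sys(g_{t_n}r_\psi q)>(K+2)^{-M-1}\qquad\text{for all }n\ge0.
\]
The times $t_n$ tend to infinity with gaps at most
$\frac12\log\frac1{2\delta}$, and $g_t$ changes lengths by a factor of at most
$e^{|t|}$. Therefore $\psi$ is bounded. \qed

\section{The strong game in a stratum}\label{S:stratum}

A saddle connection may break when the surface is deformed. To prove
Theorem~\ref{thm:stratum} we therefore apply the same strategy to homotopy
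classes of closed curves.

\subsection{Curves}
A \emph{curve} is the free homotopy class in $S\setminus\Sigma$ of a simple
loop that does not bound a disc containing at most one zero. Two curves
\emph{cross} if they have no disjoint representatives. A family of pairwise
noncrossing curves has at most $3g-3+|\Sigma|\le M$ members.

Let $\ell_q(\gamma)$ and $h_q(\gamma)$ be the infima, over representatives of
$\gamma$, of the flat length and of the horizontal variation
$\int|\operatorname{Re}\sqrt q|$. We use the standard description of flat
geodesics \cite[\S2.4]{DLR}. The geodesic representative of $\gamma$ may be
taken to be a chain of saddle connections. If their holonomy vectors are
$\pm z_1,\dots,\pm z_s$, then for all $A\in\SL(2,\R)$
\begin{equation}\label{eq:chain}
 \ell_{Aq}(\gamma)=\sum_i|Az_i|,\qquad
 h_{Aq}(\gamma)=\sum_i|\operatorname{Re}(Az_i)|.
\end{equation}
Both infima are approached by loops that follow the chain with small detours
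around the zeros.

\begin{prop}\label{prop:curvegap}
Let $K\ge1$, and let $q$ have area one and $\sys(q)\le(4K)^{-M-2}$. Then there
is a curve $\gamma$ with $\ell_q(\gamma)\le K^{-2}$ such that
$\ell_q(\gamma')>K\ell_q(\gamma)$ for every curve $\gamma'$ crossing $\gamma$.
\end{prop}

\begin{proof}
Let $G\subset S$ be a connected finite union of straight segments that contains
a saddle connection and has total length $|G|\le1$. Let $N$ be a thin regular
neighborhood of $G$. We claim that some component of $\partial N$ represents a
curve. If not, each component bounds a disc with at most one zero. By
Gauss--Bonnet such a disc contains no saddle connection, so these discs make up
$S\setminus N$. The isoperimetric inequality for nonpositively curved discs
bounds their total area by $|\partial N|^2/4\pi$. Letting $N$ shrink gives
$1\le|G|^2/\pi$, which is false. This proves the claim. The curve so obtained
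has length at most $2|G|$, and it has representatives disjoint from $G$ in
every neighborhood of $G$.

Suppose the proposition fails, and let $G_0$ be a shortest saddle connection.
Given $G_k$ with $0\le k\le M$ and $|G_k|\le(4K)^{k-M-2}$, let $\gamma_k$ be
the curve that the claim provides. Since
$\ell_q(\gamma_k)\le2|G_k|\le K^{-2}$, it is crossed by a curve $\gamma_k'$
that has a polygonal representative $c_k$ of length at most $3K|G_k|$. The loop
$c_k$ meets $G_k$, since it meets every representative of $\gamma_k$. So
$G_{k+1}=G_k\cup c_k$ is connected, and $|G_{k+1}|\le4K|G_k|$.

For $k<l$, the curve $\gamma_l$ has a representative disjoint from
$G_k\cup c_k$, so it crosses neither $\gamma_k$ nor $\gamma_k'$. In particular
$\gamma_l\ne\gamma_k$. Thus $\gamma_0,\dots,\gamma_M$ are $M+1$ distinct
noncrossing curves, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stratum}}
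Cover $\overline U$ by finitely many small open sets $V$ of the chart, on each
of which one triangulation by saddle connections persists. We may choose them,
and a constant $C\ge1$, with the following properties. The rotation flow has
speed at most $C$ on $V$. For $q,q'\in V$, the map from $q$ to $q'$ that is
affine on each triangle is $2$-bi-Lipschitz, and its derivative is within
$C|q-q'|$ of $\pm\mathrm{Id}$. These maps identify the curves on all the
surfaces in $V$. Put
\[
 \eta=\frac1{2CM},\qquad \alpha=\frac{\eta}{32C},
\]
and fix $0<\beta<1$.

Alice always shrinks the radius by exactly the factor $\alpha$. After finitely
many moves Bob's ball lies in one $V$ and has radius at most $1$. Call his balls
from then on $B_0,B_1,\dots$, their radii $\rho_n$, and their common point
$q_\infty$. Let $|\gamma|$ be the length of the curve $\gamma$ at the center of
$B_0$. Applying the piecewise affine maps to the loops described after
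\eqref{eq:chain} gives, for $q,q'\in B_0$,
\begin{equation}\label{eq:lip}
 \tfrac12|\gamma|\le\ell_q(\gamma)\le2|\gamma|,\qquad
 |h_q(\gamma)-h_{q'}(\gamma)|\le2C|\gamma|\,|q-q'|.
\end{equation}

\smallskip
\textit{Step 1. The strategy.}
Put $w_n(\gamma)=\max_{q\in B_n}h_q(\gamma)+\rho_n|\gamma|$. Rotate the center
of $B_n$ through the angles $j\eta\rho_n$, $0\le j\le M$. The resulting points
$q_0,\dots,q_M$ lie within $\rho_n/2$ of the center. From \eqref{eq:chain} and
the inequality $|\sin x|+|\sin y|\ge|\sin(x-y)|$ we get, for $i\ne j$,
\[
 h_{q_i}(\gamma)+h_{q_j}(\gamma)\ge\tfrac12|\gamma|\sin(\eta\rho_n)
 \ge\tfrac14\eta\rho_n|\gamma|.
\]
So each curve has $h_{q_j}(\gamma)<\frac18\eta\rho_n|\gamma|$ for at most one
$j$. At most $M$ curves are isolated for $w_n$, so for some $j$ none of them
satisfies this inequality. Alice plays the ball of radius $\alpha\rho_n$ about
that $q_j$. By \eqref{eq:lip},
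\begin{equation}\label{eq:blocked2}
 h_{q_\infty}(\gamma)\ge\tfrac1{16}\eta\rho_n|\gamma|
 \quad\text{whenever $\gamma$ is isolated for $w_n$.}
\end{equation}

\smallskip
\textit{Step 2. Lemma~\ref{lem:persist} applies.}
The weights decrease to $w_\infty=h_{q_\infty}$, and by \eqref{eq:lip}
\begin{equation}\label{eq:weights}
 w_\infty(\gamma)+\rho_n|\gamma|\le w_n(\gamma)
 \le w_\infty(\gamma)+5C\rho_n|\gamma|.
\end{equation}
Since $\rho_{k-1}\le\rho_k/(\alpha\beta)$, this and \eqref{eq:blocked2} give
\eqref{eq:frozen} with $D=1+80C/(\alpha\beta\eta)$.

\smallskip
\textit{Step 3. Weights are rescaled lengths.}
Let $e^{-2t_n}=\rho_n$ and let $\ell_n$ denote length on $g_{t_n}q_\infty$. By
\eqref{eq:chain} and \eqref{eq:lip},
\[
 \max\bigl(w_\infty(\gamma),\tfrac12\rho_n|\gamma|\bigr)
 \le\sqrt{\rho_n}\,\ell_n(\gamma)\le w_\infty(\gamma)+2\rho_n|\gamma|.
\]
With \eqref{eq:weights} this gives $w_n/(11C)\le\sqrt{\rho_n}\,\ell_n\le2w_n$.

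\smallskip
\textit{Step 4. Conclusion.}
By \eqref{eq:blocked2} we can choose $K\ge22CD$ so that the finitely many
curves isolated for $w_0$ have $w_\infty>11CK^{-2}$. For every $n$, these
curves have $\ell_n>K^{-2}$. By Lemma~\ref{lem:persist}, every other curve
$\gamma$ is crossed by some $\gamma'$ with $\ell_n(\gamma')\le K\ell_n(\gamma)$.
Proposition~\ref{prop:curvegap} now gives
$\sys(g_{t_n}q_\infty)>(4K)^{-M-2}$ for all $n$. The $t_n$ tend to infinity
with bounded gaps, so the ray of $q_\infty$ remains in a compact subset of the
stratum. \qed

\end{document}
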